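\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}
\begin{frontmatter}

\title{Certification and Polynomial-Time Computation of Normal-Form Proper Equilibria in Two-Player Perfect-Information Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normal-form proper equilibrium carries the logic of backward induction into the normal form, yet ordinary backward induction does not compute it. When a game tree has ties, properness compares mistakes made in disjoint subgames and can force a player to randomize. For two-player perfect-information games, polynomial-time methods have been known for zero-sum payoffs, while the best bound for general payoffs has been membership in PPAD. We show that the general problem is solvable in polynomial time. Using the maximal payoff function over sequences, we certify properness by one chain of sequences per player, ordered by magnitude. We then prove that the chains of two subgames can always be merged, by finding cycles of undecided payoff comparisons and either orienting them or turning them into equations. This yields an exact rational proper equilibrium of any two-player perfect-information game with $N$ nodes, chance moves included, in $O(N^5)$ arithmetic operations on numbers of polynomial length. The method also covers simultaneous stopping decisions. Finally, we show that recognizing a proper equilibrium is NP-hard in the same games, and that with three players the solutions of two subgames need not be compatible.
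\end{abstract}

\end{frontmatter}

\section{Introduction}

Games of perfect information are the simplest model of sequential conflict, and backward induction finds a subgame-perfect equilibrium of such a game in linear time \citep{Kuhn}. When a player is indifferent between two moves, however, it breaks the tie arbitrarily, even if one move gives the opponent more room to err. The proper equilibrium of \citet{Myerson} disciplines such choices by requiring costlier mistakes to be much less likely than cheaper ones. Applied to the normal form, it induces sequentially rational play in every tree with that normal form \citep{vanDamme,KM}. The price is that it compares mistakes in unrelated parts of the tree, so it is not evident that subgames can be solved one at a time. This paper shows that, with two players, they can.

\subsection{Sequence-Form Descriptions of Properness}

The sequence form \citep{Romanovskii,KollerMegiddo,vonStengel} replaces exponentially many pure strategies by linearly many action sequences. \citet{HCD} extended this compression to properness. They value a sequence at the best payoff its owner can obtain while playing it, and they show that it suffices to rank sequences by this maximal payoff. They also parametrize realization plans by an ordered list of free sequences. \citet{Zhang} obtained a closely related characterization independently. The maximal payoff function and the ordered list are our starting point. We combine them with the lexicographic view of trembles due to \citet{BBD}.

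\subsection{Known Algorithms and Complexity Bounds}

For two-player zero-sum trees, \citet{MS} computed a normal-form proper equilibrium by a sequence of linear programs, and they gave a linear-time procedure for the zero-sum perfect-information case. Polynomial-time zero-sum algorithms are also known for quasi-proper equilibrium \citep{HL21} and extensive-form proper equilibrium \citep{Ganzfried}. These two notions compare actions only within an information set.

For general payoffs, \citet{Sorensen} placed the bimatrix problem in PPAD, and \citet{HL18} showed that verifying properness in a bimatrix game is NP-hard. \citet{Zhang} proved that finding a normal-form proper equilibrium of a two-player extensive-form game is PPAD-complete. \citet{HCD} gave path-following methods, with no polynomial bound on their running time.

The PPAD-hardness is inherited from Nash equilibrium, so it says nothing about perfect information. Nor does the ease of Nash equilibrium settle that case, since \citet{Zhang} also show that properness is NP-hard to achieve in polytope games. To our knowledge, the complexity of the general-sum perfect-information problem has remained undetermined since the work of \citet{MS}.

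\subsection{Challenges and Contributions}

The difficulty is a circularity. The order of one player's mistakes depends on their costs, which depend on the order of the other player's mistakes. Costs may agree in their leading terms and differ only at a much smaller scale. Without zero-sum payoffs, no linear program resolves this circularity. We make three contributions.

\begin{enumerate}
\item We introduce a finite certificate of properness and prove that certificates of two subgames can always be merged into a certificate of the game that joins them, without changing the behavior in either subgame.
\item We deduce a deterministic polynomial-time algorithm for an exact normal-form proper equilibrium of a two-player perfect-information game with chance moves and arbitrary rational payoffs (Theorem~\ref{thm:main}). No genericity is assumed, and the output is proper in every subgame.
\item We show that verifying properness is NP-hard in these games, and that merging can be impossible with three players.
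\end{enumerate}

The merging argument has relatives elsewhere. \citet{AGM} solve bimatrix games whose columns have a dominant entry fixed in advance, whereas here the dominant entries are among the unknowns. Our choice between orienting and collapsing a cycle resembles the fixed cube theorem of \citet{BV}, and Lemma~\ref{lem:orient} uses the alternating cycles of poset dimension theory \citep{Trotter}. We prove everything we need from these sources.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:cert} defines certificates. Section~\ref{sec:merge} solves the merging problem in an abstract form, and Section~\ref{sec:alg} applies the solution to game trees. Section~\ref{sec:limits} gives illustrations and limitations, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

We consider finite two-player games with perfect recall, rational payoffs and positive rational chance probabilities. Table~\ref{tab:not} collects the notation. We write $x$ for the realization weights of the player under discussion and $y$ for those of the opponent.

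\begin{table}[htbp]
\centering
\caption{Notation for Games in Sequence Form}\label{tab:not}
\begin{tabular}{ll}
\toprule
Symbol & Meaning\\
\midrule
$\Sigma_i$ & Sequences of player $i$, including the empty sequence $\emptyset$\\
$\sigma_h$, $\sigma_h a$ & Sequence leading to information set $h$; its extension by $a$\\
$F_i$ & Space of $x\in\mathbb R^{\Sigma_i}$ with $x(\sigma_h)=\sum_a x(\sigma_h a)$ for all $h$\\
$S_i$ & Reduced pure strategies, viewed as $0/1$ vectors in $F_i$\\
$u_i(x,y)$ & Payoff of player $i$, a bilinear form on $F_i\times F_{-i}$\\
$\beta(a|h)$ & Probability of $a$ at $h$ under a behavior profile $\beta$\\
\bottomrule
\end{tabular}
\end{table}

A realization plan is a nonnegative $x\in F_i$ with $x(\emptyset)=1$. A pure strategy $s$ \emph{plays} $\sigma$ if $s(\sigma)=1$. A behavior strategy induces the mixed strategy that gives $s$ the product of the probabilities of the actions it plays.

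In a perfect-information game, a node with $k>2$ successors can be replaced by $k-1$ consecutive binary nodes with the same mover, and a node with one successor can be contracted. This preserves the reduced normal form and at most doubles the tree. We therefore assume throughout that every move has two alternatives.

\begin{definition}[\citealp{Myerson}]
A fully mixed profile $\mu$ is \emph{$\varepsilon$-proper} if $\mu_i(s)\le\varepsilon\mu_i(s')$ whenever $s\in S_i$ earns less than $s'\in S_i$ against $\mu_{-i}$. A \emph{normal-form proper equilibrium} is a limit of $\varepsilon$-proper profiles as $\varepsilon\to0$. A behavior profile is called proper if the mixed profile it induces is.
\end{definition}

\begin{definition}[\citealp{HCD}]
The \emph{maximal payoff} of $\sigma\in\Sigma_i$ against $y$ is
\[
g_i(\sigma,y)=\max\{u_i(s,y): s\in S_i,\ s(\sigma)=1\}.
\]
A profile of strictly positive realization plans is \emph{$\varepsilon$-sequence-form proper} if, for each player $i$ and all $\sigma,\tau\in\Sigma_i$,
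\[
g_i(\sigma,y)<g_i(\tau,y)\ \Longrightarrow\ x(\sigma)\le\varepsilon x(\tau).
\]
\end{definition}

Call an action $a$ at $h$ \emph{optimal} if $g_i(\sigma_ha,y)=g_i(\sigma_h,y)$. In an $\varepsilon$-sequence-form proper profile, a non-optimal action has conditional probability at most $\varepsilon$.

\begin{proposition}[\citealp{HCD,Zhang}]\label{prop:seq}
\leavevmode
\begin{enumerate}
\item[(a)] If behavior profiles $\beta^n\to\beta$ have $\varepsilon_n$-sequence-form proper realization plans and $\varepsilon_n\to0$, then $\beta$ is proper.
\item[(b)] The realization plans of an $\varepsilon$-proper profile are $(\varepsilon\max_i|S_i|)$-sequence-form proper.
\end{enumerate}
\end{proposition}

The definitions and the proposition apply to any number of players, with $y$ denoting the plans of all opponents. \ref{app:seq} proves the proposition in the form stated here.

\begin{example}\label{ex:run}
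Let $\kappa\in\{1,-1\}$. Player~1 chooses $A$ or $B$. After $A$, player~2 either ends the game with payoffs $(0,0)$ or makes a mistake $a$, with payoffs $(\kappa,-1)$. After $B$, she either ends it with $(0,0)$ or makes a mistake $b$, with payoffs $(3\kappa,-2)$. Every choice at the root is subgame perfect.

Take $\kappa=1$ and a small $\varepsilon$. The two mistakes cost $x(A)$ and $2x(B)$. If $x(A)<2x(B)$, then $y(b)\le\varepsilon y(a)$, so $A$ is strictly better and $x(B)\le\varepsilon x(A)$, a contradiction. The case $x(A)>2x(B)$ fails in the same way. Hence every proper equilibrium has $x(A)=2/3$. The need to randomize was already observed by \citet{MS} for zero-sum trees.
\end{example}

\section{A Lexicographic Certificate for Normal-Form Proper Equilibria}\label{sec:cert}

Payoff vectors alone do not carry enough information up the tree. We pass up a description of the relative sizes of all trembles instead.

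\subsection{Scales}

\begin{definition}
A \emph{scale} for player $i$ is a subspace $L\subseteq F_i$ together with a list $\pi=(\tau_1,\dots,\tau_k)$ of sequences such that $x(\tau_1),\dots,x(\tau_k)$ form a coordinate system on $L$.
\end{definition}

Every linear form on $L$ has a unique expansion $\phi=\sum_j c_jx(\tau_j)$. If $\phi\ne0$, its \emph{level} is the least $j$ with $c_j\neq0$, and this $c_j$ is its \emph{leading coefficient}. The form is \emph{positive} if its leading coefficient is positive. We write $\phi\ge\psi$ if $\phi-\psi$ is positive or zero. This is a total order on the forms on $L$.

For $t>0$, let $x_t$ be the point of $L$ with $x_t(\tau_j)=t^{j-1}$. On any finite set of forms, the order $\ge$ agrees with the order of their values at $x_t$ for all sufficiently small $t$.

\subsection{Certificates}

Given a scale $(L_i,\pi_i)$ for each player, let $G_i(\sigma)$ be the largest of the forms $u_i(s,\cdot)$ on $L_{-i}$, taken over the pure strategies $s$ that play $\sigma$. Thus the maximal payoff, which is only piecewise linear in $y$, becomes a single linear form.

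\begin{definition}
A pair of scales, each with first sequence $\emptyset$, is a \emph{certificate} if the following conditions hold for both players.
\begin{enumerate}
\item[(C1)] For each $\sigma\in\Sigma_i$, the form $x(\sigma)$ is positive on $L_i$. Its level is denoted $\lev(\sigma)$.
\item[(C2)] If $\lev(\sigma)\le\lev(\tau)$, then $G_i(\sigma)\ge G_i(\tau)$.
\end{enumerate}
\end{definition}

By (C1) and the equations of $F_i$, we have $\lev(\sigma_ha)\ge\lev(\sigma_h)$. The \emph{limit profile} $\beta$ of a certificate has $\beta(a|h)=0$ if this inequality is strict. Otherwise $\beta(a|h)$ is the ratio of the leading coefficients of $x(\sigma_ha)$ and $x(\sigma_h)$.

\begin{lemma}\label{lem:cert}
For small $t$, the points $(x_t,y_t)$ of a certificate are $O(t)$-sequence-form proper, and their behavior strategies converge to the limit profile. Consequently, the limit profile is a normal-form proper equilibrium.
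\end{lemma}

\begin{proof}
For small $t$, condition (C1) makes $x_t$ and $y_t$ strictly positive realization plans, and $g_i(\sigma,y_t)$ is the value of $G_i(\sigma)$ at $y_t$. If $g_i(\sigma,y_t)<g_i(\tau,y_t)$, then $G_i(\sigma)<G_i(\tau)$. So $\lev(\sigma)>\lev(\tau)$ by (C2), and $x_t(\sigma)/x_t(\tau)=O(t)$. The ratios $x_t(\sigma_ha)/x_t(\sigma_h)$ converge to $\beta(a|h)$, and Proposition~\ref{prop:seq}(a) applies.
\end{proof}

In Example~\ref{ex:run} with $\kappa=1$, a certificate is given by $L_1=\{x:x(A)=2x(B)\}$, $\pi_1=(\emptyset)$, $L_2=\{y:y(a)=3y(b)\}$ and $\pi_2=(\emptyset,b)$.

\section{A Method for Merging Two Chains}\label{sec:merge}

Certificates of two subgames give each player two ordered lists, which must be interleaved. This section solves that problem without reference to a game tree.

\subsection{Ranked Systems and Reductions}

A \emph{two-chain poset} is a finite poset $(Z,\succ)$ given with two chains whose union is $Z$. Its elements are treated as variables, and $v\succ w$ is read as ``$v$ is infinitely larger than $w$''. A linear extension lists larger elements first and orders the linear forms in $Z$ lexicographically, as in Section~\ref{sec:cert}.

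A form is \emph{nonnegative} if it is positive or zero in every linear extension. The variables of its support that can come first in a linear extension are exactly the maximal elements of the support. Hence a form is nonnegative if and only if all these maximal elements have positive coefficients. Nonnegativity is preserved by sums and by adding relations to the poset.

\begin{definition}
A \emph{ranked system} consists of two-chain posets $Z_1,Z_2$ and, for each $v\in Z_i$, a rational linear form $P(v)$ in the variables $Z_{-i}$, such that
\begin{equation}\label{eq:mono}
v\succ w\ \Longrightarrow\ P(v)-P(w)\text{ is nonnegative}.
\end{equation}
\end{definition}

It suffices to check \eqref{eq:mono} on a set of relations that generates the order.

\begin{definition}
A \emph{reduction} of a ranked system $(Z,\succ,P)$ to a ranked system $(Z',\succ',P')$ with $Z_i'\subseteq Z_i$ consists, for each $i$, of a map $v\mapsto[v]$ from $Z_i$ to $Z'_i$ and a linear map $T$ from forms in $Z_i$ to forms in $Z_i'$. Both maps fix the elements of $Z_i'$, and they satisfy the following conditions.
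\begin{enumerate}
\item[(R1)] If $v\succ w$, then $[v]\succ'[w]$.
\item[(R2)] $Tv$ is $c_v[v]$, with $c_v>0$, plus a combination of variables strictly below $[v]$.
\item[(R3)] $P'([v])=TP(v)$.
\item[(R4)] The kernel of $T$ is spanned by forms of the type $P(v)-P(w)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:red}
\leavevmode
\begin{enumerate}
\item[(a)] Under (R1) and (R2), $T$ maps nonnegative forms to nonnegative forms.
\item[(b)] A composition of reductions is a reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\phi\neq0$ be nonnegative. Fix a linear extension of $Z'_i$, and let $z$ be the first element of the form $[v]$ with $v$ in the support of $\phi$. By (R1), every $v$ in the support with $[v]=z$ is maximal in the support, so its coefficient is positive. By (R2), $T\phi$ is a positive multiple of $z$ plus later variables.

(b) Conditions (R1) and (R3) are immediate. Condition (R2) follows by substituting one expansion into the other and using (R1). The kernel of $T'T$ is spanned by $\ker T$ together with preimages under $T$ of a spanning set of $\ker T'$. For $v,w\in Z'_i$ we have $P'(v)-P'(w)=T(P(v)-P(w))$, which gives (R4).
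\end{proof}

\subsection{Cycles of Undecided Comparisons}

An \emph{open pair} is an ordered pair $o=(v,w)$ of incomparable elements of the same poset. Its reverse is $\bar o=(w,v)$. If some open pair has $P(v)-P(w)$ nonnegative, we add $v\succ w$ and take the transitive closure. This \emph{dominance step} preserves \eqref{eq:mono} and is a reduction in which $T$ is the identity.

For the rest of this subsection, suppose that open pairs exist but no dominance step is available. For an open pair $(v,w)$, neither $P(v)-P(w)$ nor its negative is nonnegative. The support of this form has at most two maximal elements, because the poset is covered by two chains. So it has exactly two: an element $p$ with positive coefficient and an element $q$ with negative coefficient. Define
\[
f(v,w)=(p,q).
\]
Then $f$ maps the open pairs of each player to those of the other, and it commutes with reversal. In any linear extension of the opponent's poset,
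\begin{equation}\label{eq:point}
P(v)>P(w)\ \text{ if $p$ precedes $q$},\qquad P(v)<P(w)\ \text{ otherwise}.
\end{equation}

Partially order the open pairs by setting $(v,w)\sqsubseteq(v',w')$ if $v'\succeq v$ and $w\succeq w'$. In that case, placing $v$ before $w$ forces $v'$ before $w'$.

\begin{lemma}\label{lem:anti}
The map $f$ preserves $\sqsubseteq$, and every periodic orbit of $f$ is an antichain for $\sqsubseteq$.
\end{lemma}

\begin{proof}
Let $(v,w)\sqsubseteq(v',w')$, with images $(p,q)$ and $(p',q')$. Adding $p\succ q$ to the poset gives a partial order in which $r$ is above $r'$ exactly when $r\succ r'$, or $r\succeq p$ and $q\succeq r'$.

Suppose that $(p,q)\not\sqsubseteq(p',q')$. Then $p'$ is not above $q'$ in this order, so some linear extension places $p$ before $q$ and $q'$ before $p'$. In that extension, \eqref{eq:mono} and \eqref{eq:point} give
\[
P(v')\ge P(v)>P(w)\ge P(w')>P(v'),
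\]
which is impossible.

If $o$ is periodic and $o\sqsubseteq f^k(o)$, then $o\sqsubseteq f^k(o)\sqsubseteq f^{2k}(o)\sqsubseteq\dots\sqsubseteq o$. Hence $f^k(o)=o$.
\end{proof}

Iterating $f$ from any open pair leads to a periodic orbit $O$. The set $\bar O$ of its reverses is also an orbit, so $O$ and $\bar O$ are disjoint or equal. We treat the two cases in turn.

\begin{lemma}[Orientation step]\label{lem:orient}
Suppose that $O\cap\bar O=\emptyset$. For at least one $O'\in\{O,\bar O\}$, adding the relations $v\succ w$ for all $(v,w)\in O'$ creates no cycle. The result is a reduction in which $T$ is the identity.
\end{lemma}

\begin{proof}
Suppose that adding $O$ creates a cycle. Then there are pairs $(v_1,w_1),\dots,(v_k,w_k)\in O$ with $w_j\succeq v_{j+1}$, where indices are cyclic. Take $k$ as small as possible. Since the pairs are open, $k\ge2$.

If $w_l\succeq w_j$ for some $l\ne j$, then $w_l\succeq v_{j+1}$, and the pairs $j+1,\dots,l$ form a shorter cycle. So the $w_j$ are pairwise incomparable, and $k=2$. The relations $w_1\succeq v_2$ and $w_2\succeq v_1$ say that $o_1\sqsubseteq\bar o_2$ for some $o_1,o_2\in O$.

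If adding $\bar O$ also creates a cycle, the same argument gives $\bar o_3\sqsubseteq o_4$ for some $o_3,o_4\in O$. Choose $m$ with $f^m(o_3)=o_2$. By Lemma~\ref{lem:anti},
\[
o_1\sqsubseteq\bar o_2\sqsubseteq f^m(o_4).
\]
Both ends lie in the antichain $O$, so they are equal. Hence $o_1=\bar o_2$, contrary to $O\cap\bar O=\emptyset$.

It remains to check \eqref{eq:mono} after adding an acyclic $O'$. The old relations still satisfy it. For $(v,w)\in O'$, the pair $f(v,w)$ also lies in $O'$, so \eqref{eq:point} gives $P(v)>P(w)$ in every new linear extension.
\end{proof}

\begin{lemma}[Identification step]\label{lem:ident}
Suppose that $O=\bar O$. Then there is a reduction with $[v]=[w]$ for all $(v,w)\in O$.
\end{lemma}

\begin{proof}
\emph{The new posets.} Fix a player, and let $C$ and $D$ be the two chains of that player's poset. Each unordered pair of $O$ in this poset has the form $\{c,d\}$ with $c\in C\setminus D$ and $d\in D\setminus C$.

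Let $\{c,d\}$ and $\{c',d'\}$ be distinct pairs with $c\succeq c'$. If $d'\succeq d$, then $(c',d')\sqsubseteq(c,d)$, contrary to Lemma~\ref{lem:anti}. Hence $d\succ d'$. By symmetry this also excludes $c=c'$. The pairs can therefore be numbered so that
\[
c_1\succ\dots\succ c_m,\qquad d_1\succ\dots\succ d_m .
\]
A relation $c_j\succ d_l$ with $j\ge l$ would give $c_l\succ d_l$, which is false. The same holds with $c$ and $d$ exchanged. Thus
\begin{equation}\label{eq:index}
\text{an element of pair $j$ lies strictly above an element of pair $l$ only if $j<l$.}
\end{equation}

Delete the $c_j$, put $[c_j]=d_j$, and let $\succ'$ be generated by the relations $[v]\succ'[w]$ for $v\succ w$. A cycle of these relations would have to visit an identified pair. By \eqref{eq:index}, the index increases from each such visit to the next, so there is no cycle. Hence $\succ'$ is a partial order satisfying (R1), and it is covered by the images of $C$ and $D$.

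\emph{The substitution.} Since $f$ permutes $O$, for each $j$ there is exactly one $(v,w)\in O$ with $f(v,w)=(c_j,d_j)$. For this pair,
\begin{equation}\label{eq:tie}
P(v)-P(w)=\lambda_jc_j-\lambda'_jd_j+\psi_j,\qquad \lambda_j,\lambda'_j>0,
\end{equation}
where every variable of $\psi_j$ is strictly below $c_j$ or $d_j$. By \eqref{eq:index}, $\psi_j$ involves $c_l$ only for $l>j$. Let $T$ fix the surviving variables, and define successively
\[
Tc_j=(\lambda'_jd_j-T\psi_j)/\lambda_j,\qquad j=m,m-1,\dots,1 .
\]
Condition (R2) follows from (R1) by downward induction on $j$. The $m$ forms \eqref{eq:tie} are linearly independent and lie in the $m$-dimensional kernel of $T$. This proves (R4).

\emph{The new forms.} Carry out this construction for both players. Every identified pair $\{v,w\}$ occurs, in one of its two orders, in an equation \eqref{eq:tie}. Hence $TP(v)=TP(w)$, and (R3) defines $P'$ consistently. Lemma~\ref{lem:red}(a) gives \eqref{eq:mono} for the relations that generate $\succ'$.
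\end{proof}

\begin{theorem}\label{thm:merge}
A ranked system with at most $N$ variables per player and $K$ unordered incomparable pairs can be reduced to a system in which both posets are chains. This takes at most $K$ steps of $O(N^3)$ arithmetic operations and comparisons each.
\end{theorem}

\begin{proof}
While an open pair exists, a dominance, orientation or identification step is available. By (R1), no step creates an incomparable pair, and each step removes at least one. The steps compose by Lemma~\ref{lem:red}(b).

The maximal elements of a support are found by scanning the two chains. So the dominance test and the computation of $f$ cost $O(N)$ per open pair. Finding an orbit, testing for cycles, taking transitive closures, and computing $T$ and applying it to $O(N)$ forms all cost $O(N^3)$.
\end{proof}

\section{A Backward-Induction Method for Computing Normal-Form Proper Equilibria}\label{sec:alg}

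\subsection{Joining Two Subgames}

A \emph{junction} of two games $A$ and $B$ is a game that begins in one of three ways.
\begin{enumerate}
\item[(J1)] Chance selects $A$ or $B$, with probabilities $p_A$ and $p_B$.
\item[(J2)] One player selects $A$ or $B$.
\item[(J3)] Both players name $A$ or $B$ simultaneously. If they agree, that game is played. Otherwise play ends, with payoffs that depend on who named which.
\end{enumerate}
The selected game is announced to both players. In (J2) and (J3) we put $p_A=p_B=1$. Every binary perfect-information game is built from terminal nodes by (J1) and (J2). Adding (J3) covers finite stopping games on event trees, in which both players decide simultaneously whether to stop.

A player is \emph{active} if she moves at the root, and \emph{passive} otherwise. Write $\emptyset^A$ and $\emptyset^B$ for her empty sequences in the two subgames. For an active player we identify them with her two root actions, so that $x(\emptyset)=x(\emptyset^A)+x(\emptyset^B)$. For a passive player we identify both with $\emptyset$. With $x^A$ and $x^B$ denoting restrictions, we have
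\begin{equation}\label{eq:payoff}
\begin{split}
u_i(x,y)={}&p_Au_i^A(x^A,y^A)+p_Bu_i^B(x^B,y^B)\\
&+\alpha_i^A\,x(\emptyset^A)y(\emptyset^B)+\alpha_i^B\,x(\emptyset^B)y(\emptyset^A).
\end{split}
\end{equation}
The constants $\alpha_i^A,\alpha_i^B$ are the disagreement payoffs in (J3) and are zero otherwise.

\begin{theorem}\label{thm:junction}
Given certificates of $A$ and $B$, one application of Theorem~\ref{thm:merge} yields a certificate of their junction. Its limit profile agrees in $A$ and in $B$ with the limit profiles of the given certificates.
\end{theorem}

\begin{proof}
Let $(L_i^A,\pi_i^A)$ and $(L_i^B,\pi_i^B)$ be the given scales, and put
\[
L_i^0=\{x\in F_i: x^A\in L_i^A,\ x^B\in L_i^B\}.
\]
The sequences in $Z_i=\pi_i^A\cup\pi_i^B$ give a coordinate system on $L_i^0$. Order $Z_i$ by the two lists, with earlier entries larger. The two chains are disjoint for an active player and share only their top element for a passive one.

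\emph{The ranked system.} For $\sigma\in\Sigma_i^A$, define a form on $L^0_{-i}$ by
\[
H(\sigma)=p_AG_i^A(\sigma)+
\begin{cases}
\alpha_i^A\,y(\emptyset^B)&\text{if $i$ is active},\\
p_BG_i^B(\emptyset^B)&\text{if $i$ is passive}.
\end{cases}
\]
Define $H$ on $\Sigma_i^B$ symmetrically. The two definitions agree at the empty sequence of a passive player. Put $P(v)=H(v)$ for $v\in Z_i$.

If $v\succ w$ in $\pi_i^A$, then $P(v)-P(w)=p_A(G_i^A(v)-G_i^A(w))$. This form is supported on the chain $\pi^A_{-i}$, and it is nonnegative by (C2) for $A$. The same holds in $B$, so we have a ranked system.

Theorem~\ref{thm:merge} reduces it to chains $Z_i'$. Let $L_i\subseteq L_i^0$ be the common zero set of the forms in $\ker T$. Since $T$ is a projection onto the span of $Z_i'$, the chain $Z_i'$ is a coordinate system on $L_i$, and the restriction of a form $\phi$ to $L_i$ is $T\phi$. We check (C1) and (C2) for the scales $(L_i,Z_i')$, treating sequences of $A$; those of $B$ are symmetric.

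\emph{Condition (C1).} Let $\sigma\in\Sigma_i^A$, and let $v(\sigma)\in\pi_i^A$ be the entry at its level. Then $x(\sigma)$ is $c\,v(\sigma)$, with $c>0$, plus later entries of $\pi_i^A$. By (R1) and (R2), its restriction to $L_i$ has leading term
\begin{equation}\label{eq:lead}
c\,c_{v(\sigma)}\,[v(\sigma)],
\end{equation}
and so it is positive. For an active player, $x(\emptyset)$ is a sum of two positive forms. It is therefore positive, and its level is the smaller of their levels. For either kind of player $\lev(\emptyset)=1$, because every element of $Z_i$ is equal to or below $\emptyset^A$ or $\emptyset^B$.

\emph{Condition (C2).} Let $s$ be a pure strategy of the junction that plays $\sigma\in\Sigma_i^A$. By \eqref{eq:payoff}, the form $H(\sigma)-u_i(s,\cdot)$ on $L^0_{-i}$ equals $p_A(G_i^A(\sigma)-u_i^A(s^A,\cdot))$, plus $p_B(G_i^B(\emptyset^B)-u_i^B(s^B,\cdot))$ if $i$ is passive. It is nonnegative for every such $s$ and zero for some such $s$. Lemma~\ref{lem:red}(a) therefore gives $G_i(\sigma)=TH(\sigma)$.

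The sequences $\sigma$ and $v(\sigma)$ have the same level in $A$, so (C2) for $A$ gives $H(\sigma)=H(v(\sigma))$. By (R3),
\[
G_i(\sigma)=P'([v(\sigma)]).
\]
In words, $G_i(\sigma)$ is the form attached to the variable at the level of $\sigma$. The same is true of the empty sequence of an active player, because $G_i(\emptyset)=\max\{G_i(\emptyset^A),G_i(\emptyset^B)\}$ and the forms $P'$ are nonincreasing along the chain. Condition (C2) is now \eqref{eq:mono}.

\emph{Normalization and behavior.} Replace the first entry of $Z_i'$ by $\emptyset$. Since $x(\emptyset)$ is positive and has level one, the result is again a coordinate system. The change leaves all levels and signs unchanged, as well as all ratios of leading coefficients at a common level. So we have a certificate.

Finally, by \eqref{eq:lead} and (R1), two sequences of $A$ with a common level still have a common level and the same ratio of leading coefficients. Distinct levels keep their strict order. The limit behavior in $A$ is therefore unchanged, and likewise in $B$.
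\end{proof}

\subsection{The Algorithm and Its Running Time}

A terminal node has the certificate $L_i=F_i=\mathbb R$, $\pi_i=(\emptyset)$. The algorithm starts from these certificates, applies Theorem~\ref{thm:junction} at each node from the leaves to the root, and returns the limit profile of the last certificate.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a two-player perfect-information game with $N$ nodes, rational payoffs and positive rational chance probabilities. The algorithm computes a rational behavior profile that is a normal-form proper equilibrium of $\Gamma$ and of every subgame of $\Gamma$. It uses $O(N^5)$ arithmetic operations and comparisons, on numbers whose length is polynomial in the input length. The same holds for every game built from terminal nodes by (J1)--(J3).
\end{theorem}

\begin{proof}
Correctness follows from Theorem~\ref{thm:junction} and Lemma~\ref{lem:cert}.

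A junction of subgames with $N_A$ and $N_B$ nodes starts with at most $2N_AN_B$ incomparable pairs. Each pair of nodes is separated by at most one junction, so these bounds sum to $O(N^2)$ over the tree. Each step costs $O(N^3)$, and so does setting up or normalizing a junction. The total is $O(N^5)$.

It remains to show that the numbers do not grow from step to step. The algorithm stores the expansions of the forms $x(\sigma)$ and $P(v)$ in the current variables. Each $P(v)$ is the restriction of $u_i(s,\cdot)$ for a pure strategy $s$ of the current subgame. By (R4) and induction, the current variables of a player are at all times coordinates on a subspace defined by equations of two kinds:
\begin{enumerate}
\item the equations of $F_i$;
\item equations saying that two pure strategies of the opponent earn the same payoff in some subgame.
\end{enumerate}
Each coefficient of such an equation, or of a form $u_i(s,\cdot)$, is a sum of $O(N)$ terms. Each term is, up to sign, either $1$ or a payoff multiplied by at most $N$ chance probabilities. These coefficients thus have polynomial length, however many steps have been taken. At most $N$ independent equations define the subspace, so Cramer's rule bounds the length of every stored number by a fixed polynomial.

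Within a step, back substitution and the application of $T$ involve only sums of $O(N)$ products of numbers stored before or after that step, and single divisions. The intermediate numbers therefore have polynomial length too.
\end{proof}

\section{Illustrations and Limitations}\label{sec:limits}

We first trace the method by hand on the game of Example~\ref{ex:run}.

\begin{example}
In the two subgames, player~2 has the chains $(\emptyset,a)$ and $(\emptyset,b)$. At the root,
\[
P(A)=\kappa y(a),\quad P(B)=3\kappa y(b),\quad P(a)=-x(A),\quad P(b)=-2x(B).
\]
No dominance step is available. For $\kappa=1$, the orbit of $f$ is
\[
(A,B)\mapsto(a,b)\mapsto(B,A)\mapsto(b,a)\mapsto(A,B).
\]
It equals its reverse. The identification step imposes $y(a)=3y(b)$ and $x(A)=2x(B)$, and produces the certificate given in Section~\ref{sec:cert}.

For $\kappa=-1$, the orbit $\{(A,B),(b,a)\}$ is disjoint from its reverse. Both orientations are acyclic. One yields the proper equilibrium in which player~1 chooses $A$, and the other yields the one in which he chooses $B$.
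\end{example}

The freedom to choose an orientation makes it hard to recognize proper equilibria, even though one can always be found quickly. The next theorem shows that the hardness established by \citet{HL18} for bimatrix games needs no imperfect information. Its proof is in \ref{app:np}.

\begin{theorem}\label{thm:np}
It is NP-hard to decide whether a given pure profile of a two-player perfect-information game with chance moves is a normal-form proper equilibrium.
\end{theorem}

The restriction to two players is essential to Theorem~\ref{thm:junction}.

\begin{example}
Player~3 chooses $l$ or $r$. After $l$, player~1 may make a mistake with payoffs $(-1,0,1)$. After $r$, player~2 may make a mistake with payoffs $(0,-1,1)$. All payoffs are zero if no mistake is made. Both pure choices of player~3 occur in proper equilibria, since either opponent can be made to tremble more than the other.

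Now let chance select one of two copies $A$ and $B$ of this game. Suppose that a proper equilibrium has $l$ in $A$ and $r$ in $B$. Take the approximating profiles given by Proposition~\ref{prop:seq}(b), and let $d^A,d^B$ and $e^A,e^B$ be the mistake probabilities of players~1 and~2.

Optimality for player~3 requires $d^A\ge e^A$ and $e^B\ge d^B$. Player~1's mistake is costlier in $A$, and player~2's is costlier in $B$. Hence
\[
0<d^A\le\varepsilon d^B\le\varepsilon e^B\le\varepsilon^2e^A\le\varepsilon^2d^A,
\]
which is impossible for $\varepsilon<1$. These two subgame equilibria cannot be combined.
\end{example}

\section{Conclusion}\label{sec:conc}

We have shown that an exact normal-form proper equilibrium of a two-player perfect-information game can be computed in polynomial time for arbitrary rational payoffs. The maximal payoff function turns a solved subgame into one chain of sequences per player, and two such pairs of chains can be merged without a fixed-point computation. We have not determined the complexity for three or more players, where subgame solutions can be incompatible. It also remains open for simultaneous binary moves after which all four outcomes continue the game, since more than two chains must then be merged at once.

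\appendix

\section{Proof of Proposition~\ref{prop:seq}}\label{app:seq}

For (b), let $g_i(\sigma,y)<g_i(\tau,y)$, and let $s'$ be a best strategy among those playing $\tau$. Every strategy playing $\sigma$ earns less than $s'$. Hence $x(\sigma)\le|S_i|\varepsilon\mu_i(s')\le|S_i|\varepsilon x(\tau)$.

For (a), fix a player and an $\varepsilon$-sequence-form proper profile with $\varepsilon<1/2$. Let $\nu$ be the mixed strategy induced by the player's behavior strategy, and let $m$ be the number of her information sets. Abbreviate $u(s)=u_i(s,y)$, $g(\sigma)=g_i(\sigma,y)$ and $S=S_i$. We modify $\nu$ slightly, without changing its realization plan $x$, so that it satisfies Myerson's inequalities.

\emph{Losses.} Write $u(s)=\sum_\sigma c(\sigma)s(\sigma)$. Define recursively
\[
V(\sigma)=c(\sigma)+\sum_{h:\,\sigma_h=\sigma}\max_aV(\sigma a),\qquad
\ell(\sigma_ha)=\max_{a'}V(\sigma_ha')-V(\sigma_ha),
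\]
and put $\ell(\emptyset)=0$. Substituting for $c$ and using the equations of $F_i$ gives
\[
u(s)=V(\emptyset)-\sum_\sigma s(\sigma)\ell(\sigma).
\]
Thus $g(\sigma)$ is $V(\emptyset)$ minus the losses $\ell$ of the prefixes of $\sigma$, including $\sigma$ itself. An action is optimal exactly when its loss is zero.

\emph{A basis.} At each information set, choose a default action of probability at least $1/2$. It is optimal, because $\varepsilon<1/2$. Let $Q$ consist of $\emptyset$ and the sequences that end in a non-default action. For $\tau\in Q$, let $s_\tau$ play $\tau$ and take default actions elsewhere. These strategies are distinct, and they satisfy $u(s_\tau)=g(\tau)$ and $\nu(s_\tau)\ge2^{-m}x(\tau)$.

For $\tau\in Q\setminus\{\emptyset\}$, let $\tau^-$ be its longest proper prefix in $Q$. Every $s\in S$ satisfies
\[
s=s_\emptyset+\sum_{\tau\in Q\setminus\{\emptyset\}:\ s(\tau)=1}(s_\tau-s_{\tau^-}),
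\]
because both sides lie in $F_i$ and agree on $Q$. Hence $s=\sum_{\tau\in Q}b_{s,\tau}s_\tau$, where $|b_{s,\tau}|\le m+1$, and $b_{s,\tau}=0$ unless $s$ plays $\tau$.

\emph{The modification.} Put $\theta=\varepsilon^{1/(|S|+1)}$ and
\[
w(s)=\min\{x(\sigma):g(\sigma)\ge u(s)\},\qquad
\rho(s)=\theta^{\,1+|\{s':\,u(s')>u(s)\}|}\,w(s).
\]
Call $s$ \emph{regular} if $u(s)=g(\sigma)$ for some $\sigma$ that it plays. Let $d(s)=\rho(s)$ for regular $s$, and $d(s)=\rho(s)-\nu(s)$ otherwise.

Suppose that $s$ plays $\tau$. Then $g(\tau)\ge u(s)$, so $\rho(s)\le\theta x(\tau)$. If $s$ is not regular, it also takes a non-optimal action outside $\tau$, so $\nu(s)\le\varepsilon x(\tau)$. In either case $|d(s)|\le\theta x(\tau)$.

With $\delta_s$ denoting the unit mass at $s$, define
\[
\mu=\nu+\sum_{s\in S}d(s)\Bigl(\delta_s-\sum_{\tau\in Q}b_{s,\tau}\delta_{s_\tau}\Bigr).
\]
Then $\mu$ has realization plan $x$, and in particular total mass one. The mass subtracted from $s_\tau$ by the inner sums is at most $|S|(m+1)\theta x(\tau)$, which is less than $\nu(s_\tau)$ for small $\varepsilon$. Each $s_\tau$ is regular. Hence $\mu(s)\ge\rho(s)>0$ for all $s$, and $\mu(s)=\rho(s)$ when $s$ is not regular.

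\emph{Myerson's inequalities.} Let $u(s)<u(s')$. If $s$ is not regular, then $w(s)\le w(s')$ gives $\mu(s)=\rho(s)\le\theta\rho(s')\le\theta\mu(s')$. If $s$ is regular, say it plays $\sigma$ with $g(\sigma)=u(s)$. Then
\[
\mu(s)\le x(\sigma)\le\varepsilon w(s')\le\theta\rho(s')\le\theta\mu(s').
\]

Apply this construction to every player. It leaves all realization plans unchanged, and hence the payoffs of all pure strategies. The new profile is therefore $\theta$-proper for the largest of the players' values of $\theta$. As $\varepsilon\to0$, both $\theta$ and $\mu-\nu$ tend to zero, which proves (a).\qed

\section{Proof of Theorem~\ref{thm:np}}\label{app:np}

We reduce from Subset Sum, which is NP-complete \citep{Karp}: given positive integers $w_1,\dots,w_k$ and $W$, decide whether some of the $w_j$ sum to $W$. Put $\eta=1/(4\sum_jw_j)$.

In the game $D_j$, player~2 chooses $l$ or $r$. Player~1 then either plays safely or makes an error, called $e_l$ after $l$ and $e_r$ after $r$. The payoffs are
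\[
\begin{array}{c|cc}
 &\text{safe}&\text{error}\\\hline
l&(kw_j,\,0)&(kw_j-1+\eta,\,-1)\\
r&(0,\,0)&(-\eta,\,-1)
\end{array}
\]
In the game $D$, chance selects one of the $D_j$ uniformly. If $b_j$ is the probability of $l$ in $D_j$, the best payoff of player~1 in $D$ is $\sum_jw_jb_j$.

The game $\Gamma$ begins with three stop-or-go decisions, taken by players~1, 2 and~1 in that order. Stopping yields $(W+\frac12,0)$, $(W+\frac12,1)$ and $(W-\frac12,2)$, respectively. Going on three times leads to $D$. Let $s^*$ be the reduced pure profile in which each player stops at his or her first decision.

\emph{A solution makes $s^*$ proper.} Suppose that $\sum_{j\in J}w_j=W$. The game $D_j$ has two certificates with $L_i=F_i$.
\begin{itemize}
\item The lists $\pi_1=(\emptyset,e_r,e_l)$ and $\pi_2=(\emptyset,r)$ give the limit $b_j=1$. Here $e_r$ is the cheaper error because $r$ is unlikely, and $l$ is the better action because $e_l$ is the rarer error.
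\item Symmetrically, $\pi_1=(\emptyset,e_l,e_r)$ and $\pi_2=(\emptyset,l)$ give the limit $b_j=0$.
\end{itemize}
Take the first certificate for $j\in J$ and the second otherwise. By Theorem~\ref{thm:junction}, they extend to a certificate of $\Gamma$ with the same limits.

Consider its profiles $(x_t,y_t)$ for small $t$. The payoffs in $D$ tend to $(W,0)$. So going on is strictly better at the third decision, and stopping is strictly better at the second. Going on at the first decision yields an average of $W+\frac12$ and a number near $W$, with positive weight on the latter. Stopping is therefore strictly better there. By Lemma~\ref{lem:cert}, $s^*$ is proper.

\emph{If $s^*$ is proper, a solution exists.} By Proposition~\ref{prop:seq}(b), there are $\varepsilon_n$-sequence-form proper profiles with $\varepsilon_n\to0$ whose realization plans tend to $s^*$. Pass to a subsequence on which the behavior strategies converge. Let $b_j^n\to b_j$ be the probabilities of $l$, and put $U=\sum_jw_jb_j$. Errors are never optimal, so their conditional probabilities vanish.

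Suppose that $0<b_j<1$. For large $n$, both $l$ and $r$ are optimal in $D_j$, which means $x(e_l)=x(e_r)$. These two sequences must then have the same maximal payoff. They extend the same sequence, so their losses are equal: $(1-\eta)b_j^n=\eta(1-b_j^n)$. Hence $b_j=\eta$. With $J=\{j:b_j=1\}$, we obtain
\[
0\le U-\sum_{j\in J}w_j\le\tfrac14 .
\]

For large $n$, stopping is optimal at the first decision. Since player~2 goes on with positive probability, this forces $U\le W+\frac12$. Stopping is also optimal at the second decision. The payoff of player~2 in $D$ tends to zero, so player~1 goes on at the third decision with limiting probability at least $1/2$. Going on is then optimal there for large $n$, which forces $U\ge W-\frac12$.

Thus the integers $W$ and $\sum_{j\in J}w_j$ differ by at most $3/4$, so they are equal.\qed

\end{document}
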